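\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\CDH}{\textsf{CDH}}
\newcommand{\IIA}{\textsf{IIA}}
\newcommand{\Fin}{[\omega]^{<\omega}}
\newcommand{\nwd}{\operatorname{nwd}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Metrizability of \CDH\ topological vector spaces]{Consistently, every countable dense homogeneous topological vector space is metrizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 22A05, 54A35, 46A03; Secondary: 54D55, 54E35}
\keywords{Countable dense homogeneity; topological vector space; topological group; strong sequential separability; Malykhin's problem; Invariant Ideal Axiom}

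\begin{abstract}
We prove that the Invariant Ideal Axiom implies that every countable dense homogeneous topological group with a nontrivial convergent sequence is metrizable. Hence the existence of a non-metrizable countable dense homogeneous topological vector space is independent of ZFC. The proof extends the metrization theorem of Hru\v{s}\'ak and Ramos-Garc\'{\i}a from separable Fr\'echet groups to strongly sequentially separable groups. In the opposite direction, we construct non-metrizable countable dense homogeneous examples: a complete locally convex space under CH, a Fr\'echet group from any uncountably generated FUF filter, and a group without nontrivial convergent sequences under $\covM=\mathfrak c>\omega_1$. The last example shows that the hypothesis on sequences cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

All spaces below are completely regular and $T_1$, and all vector spaces are real.

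A separable space is \emph{countable dense homogeneous} (\CDH) if each of its countable dense subsets can be carried onto any other by an autohomeomorphism; see the survey \cite{HvM}. This property does not force metrizability, even for compact spaces: Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill \cite{HHM} found a non-metrizable \CDH\ compactum in ZFC. For topological groups the picture is different. The published ZFC examples that we know of, including the non-Polish group of Agostini, Medini and Zdomskyy \cite{AMZ}, are all metrizable. The standard non-metrizable example, $\mathbb R^{\omega_1}$, needs an extra axiom. Indeed, for infinite $\kappa$, the space $\mathbb R^\kappa$ is \CDH\ exactly when $\kappa<\mathfrak p$, by results of Stepr\={a}ns and Zhou \cite{SZ} (with a corrected proof in \cite{HG}) and of Hru\v{s}\'ak and Zamora Avil\'es \cite{HZ}.

\begin{question}\label{q:main}
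Is there in ZFC a non-metrizable \CDH\ topological vector space? More generally, is there a non-metrizable \CDH\ topological group with a nontrivial convergent sequence?
\end{question}

We have not seen this question recorded in this generality, but consistent negative answers are known in special classes. For powers of the line it suffices to assume $\mathfrak p=\omega_1$. Arhangel'skii and van Mill \cite{AvM} showed that \CDH\ compacta are first countable under CH, so compact \CDH\ groups are then metrizable. For function spaces one can use the following notion. A separable space is \emph{strongly sequentially separable} if every point is the limit of a sequence from any prescribed countable dense set. By a lemma of Dobrowolski, Krupski and Marciszewski \cite{DKM}, every \CDH\ topological vector space has this property. Gartside, Lo and Marsh \cite[Corollary 17]{GLM} proved that, consistently, $C_p(X)$ has it only for countable $X$.

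Question \ref{q:main} is the counterpart for \CDH\ of Malykhin's problem, which asks for a separable non-metrizable Fr\'echet group. (In this paper \emph{Fr\'echet} always means Fr\'echet--Urysohn.) Hru\v{s}\'ak and Ramos-Garc\'{\i}a \cite{HR} proved that consistently there is no such group. Later Hru\v{s}\'ak and Shibakov \cite{HS} derived this from their Invariant Ideal Axiom (\IIA), which they showed to be consistent with ZFC. These results do not apply to \CDH\ groups as they stand. The space $\mathbb R^{\omega_1}$ is never Fr\'echet, and strong sequential separability is consistently weaker than the Fr\'echet property even for separable spaces $C_p(X)$; see \cite{OST}. Our main result removes this obstacle.

\begin{thm}\label{t:main}
Assume \IIA. Then every strongly sequentially separable topological group is metrizable, and so is every \CDH\ topological group with a nontrivial convergent sequence.
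\end{thm}

Thus both parts of Question \ref{q:main} are independent of ZFC, cf.\ Corollary \ref{c:indep}. Theorem \ref{t:main} is proved in Section \ref{s:iia}. The remaining sections show that its hypotheses cannot easily be weakened.

Neither $\mathfrak p=\omega_1$ nor CH can replace \IIA, as they do for powers and for compact groups. Under CH there is even a complete non-metrizable \CDH\ locally convex space, cf.\ Theorem \ref{t:lcs}. Moreover, the filters commonly used to build non-metrizable Fr\'echet groups also produce non-metrizable \CDH\ groups with convergent sequences, cf.\ Theorem \ref{t:fuf}. Finally, the model of \IIA\ from \cite{HS} contains a non-metrizable \CDH\ group, necessarily without nontrivial convergent sequences, cf.\ Theorem \ref{t:noseq}. Whether ZFC alone yields a non-metrizable \CDH\ group is not decided here.

\section{\CDH\ groups and the Invariant Ideal Axiom}\label{s:iia}

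We begin with the definitions from \cite{HS}. Ideals are assumed to contain all finite sets. An ideal $\mathcal J$ on a countable set is \emph{$\omega$-hitting} if, for any countably many infinite sets, some $J\in\mathcal J$ has infinite intersection with each of them. An ideal $\mathcal I$ is \emph{tame} if for every $Y\notin\mathcal I$, every $f:Y\to\omega$ and every $\omega$-hitting ideal $\mathcal J$ on $\omega$ there is $J\in\mathcal J$ with $f^{-1}[J]\notin\mathcal I$.

An ideal $\mathcal I$ on a topological group is \emph{invariant} if it is preserved by translations and by inversion. It is \emph{weakly closed} if $A\cup\{x: Cx\subseteq^* A\}\in\mathcal I$ whenever $A\in\mathcal I$ and $C$ is a sequence converging to the identity. A subset $Y$ of a space is \emph{entangled} if, for every point $x$, the family $\{A\subseteq Y: x\notin\overline A\}$ is $\omega$-hitting on $Y$. A space is \emph{groomed} if it has no dense entangled subset.

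The axiom \IIA\ says that, for every countable groomed topological group $Q$ and every tame, weakly closed, invariant ideal $\mathcal I$ on $Q$, one of the following holds:
\begin{enumerate}[(I)]
\item there is a countable $\mathcal S\subseteq\mathcal I$ such that every infinite convergent sequence in $Q$ has infinite intersection with some member of $\mathcal S$;
\item there is a countable family $\mathcal H$ of sets outside $\mathcal I$ such that, for every nonempty open $U\subseteq Q$, some $H\in\mathcal H$ satisfies $H\setminus U\in\mathcal I$.
\end{enumerate}

Theorem \ref{t:main} is contained in the following characterization.

\begin{thm}\label{t:char}
Assume \IIA. For a separable nondiscrete topological group $G$ the following are equivalent:
\begin{enumerate}[(a)]
\item $G$ is metrizable;
\item $G$ contains a nontrivial convergent sequence, and any two countable dense subspaces of $G$ are homeomorphic;
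\item $G$ is strongly sequentially separable.
\end{enumerate}
\end{thm}

We need two lemmas. For Fr\'echet spaces they are due to Barman and Dow \cite{BD} and to Hru\v{s}\'ak and Ramos-Garc\'{\i}a \cite{HR}, respectively. The Fr\'echet property is avoided by building an auxiliary \emph{dense} set out of convergent sequences, as in the proof of \cite[Lemma 2.5]{DKM}.

\begin{lem}\label{l:diag}
Let $Q$ be a countable strongly sequentially separable space without isolated points. Let $Y\subseteq Q$ be dense, and let $N_0,N_1,\dots$ be nowhere dense. Then every $x\in Q$ is the limit of an infinite sequence $C\subseteq Y\setminus\{x\}$ which has finite intersection with each $N_m$.
\end{lem}

\begin{proof}
Write $Q\setminus\{x\}=\{d_n:n\in\omega\}$. The set $Y\setminus(\{x\}\cup N_0\cup\dots\cup N_n)$ is dense, so it contains a (possibly constant) sequence $S_n$ converging to $d_n$. The union $S=\bigcup_nS_n$ omits $x$, and it is dense because every $d_n$ is in its closure. Hence some infinite $C\subseteq S$ converges to $x$. The compact set $S_n\cup\{d_n\}$ does not contain $x$, so $C\cap S_n$ is finite. Since $S\cap N_m\subseteq\bigcup_{n<m}S_n$, the set $C\cap N_m$ is finite too.
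\end{proof}

\begin{lem}\label{l:tame}
If $Q$ is as in Lemma \ref{l:diag}, then $Q$ is groomed and the ideal $\nwd(Q)$ of nowhere dense sets is tame.
\end{lem}

\begin{proof}
A dense set contains an infinite sequence converging to a given point $x$. Any set having infinite intersection with this sequence has $x$ in its closure. Thus no dense set is entangled.

Let $Y\notin\nwd(Q)$, let $f:Y\to\omega$, and let $\mathcal J$ be an $\omega$-hitting ideal on $\omega$. If some fiber $f^{-1}(n)$ is somewhere dense, then $J=\{n\}$ works. Otherwise put $U=\Int\overline Y$, and apply Lemma \ref{l:diag} to the dense set $Y\cup(Q\setminus U)$ and to the fibers of $f$. For each $x\in U$, after discarding finitely many terms, we obtain an infinite sequence $C_x\subseteq Y$ which converges to $x$ and on which $f$ is finite-to-one. Choose $J\in\mathcal J$ having infinite intersection with every $f[C_x]$. Then $U$ lies in the closure of $f^{-1}[J]$, so $f^{-1}[J]\notin\nwd(Q)$.
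\end{proof}

\begin{proof}[Proof of Theorem \ref{t:char}]
The implication (a)$\Rightarrow$(b) is Sierpi\'nski's characterization of the rationals.

For (b)$\Rightarrow$(c) we use the argument of \cite[Lemma 2.4]{DKM}. Let $Q$ be the subgroup generated by a countable dense set together with a nontrivial sequence converging to the identity. Each point of $Q$ is the limit of a sequence of other points of $Q$. If $D\subseteq G$ is countable and dense and $x\in G$, then $D\cup\{x\}$ is homeomorphic to $Q$. Hence $x$ is the limit of a sequence from $D$.

Now assume (c), and let $Q$ be a countable dense subgroup of $G$. It has no isolated points. It is strongly sequentially separable, because its dense subsets are dense in $G$. From here we follow the treatment of Fr\'echet groups in \cite{HS}. The ideal $\nwd(Q)$ is invariant, and it is weakly closed since $\{x:Cx\subseteq^*A\}\subseteq\overline A$. By Lemma \ref{l:tame}, \IIA\ applies to $Q$ and $\nwd(Q)$. Lemma \ref{l:diag} rules out (I), so there is a family $\mathcal H$ as in (II).

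If $U$ is open and $H\setminus U$ is nowhere dense, then $\Int\overline H\subseteq\overline U$. By regularity, the sets $P_H=\Int\overline H$, $H\in\mathcal H$, form a countable $\pi$-base of $Q$. Then the sets $P_HP_H^{-1}$ form a countable base at the identity of $Q$. As $Q$ is dense in the regular space $G$, the group $G$ is first countable, hence metrizable.
\end{proof}

A topological vector space with a nonzero vector $x$ contains the convergent sequence $(x/n)_{n\ge1}$. Since $\mathbb R^{\omega_1}$ is \CDH\ when $\mathfrak p>\omega_1$, we obtain

\begin{cor}\label{c:indep}
Each of the following statements is independent of ZFC:
\begin{enumerate}[(a)]
\item every \CDH\ topological vector space is metrizable;
\item every \CDH\ topological group with a nontrivial convergent sequence is metrizable;
\item every strongly sequentially separable topological group is metrizable.
\end{enumerate}
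\end{cor}

Countable \CDH\ spaces are discrete. Nondiscrete sequential spaces and uncountable spaces with a countable network contain nontrivial convergent sequences. This gives

\begin{cor}
Assume \IIA. A \CDH\ topological group is metrizable if it is sequential, has a countable network, or contains an arc.
\end{cor}

\section{A complete non-metrizable \CDH\ locally convex space}

A family of proper subsets of a set $Z$ is an \emph{$\omega$-cover} if every finite subset of $Z$ lies in one of its members. It is a \emph{$\gamma$-cover} if it is infinite and every point of $Z$ lies in all but finitely many members. Under CH there is an uncountable $Z\subseteq2^\omega$ such that
\begin{equation}\label{e:gamma}
\text{every countable Borel $\omega$-cover of $Z$ contains a $\gamma$-cover;}
\end{equation}
see \cite[Theorem 4.1]{Br} and \cite{OST}.

\begin{thm}\label{t:lcs}
If some uncountable $Z\subseteq 2^\omega$ satisfies \eqref{e:gamma}, in particular under CH, then there is a complete non-metrizable \CDH\ locally convex space.
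\end{thm}

Put $T=\{z|n:z\in Z,\ n\in\omega\}$ and
$$L=\{x\in\mathbb R^T:\ \lim_n x(z|n)=0\text{ for every }z\in Z\}.$$
We give $L$ the topology of the seminorms $\|x\|_z=\sup_n|x(z|n)|$, $z\in Z$. Then $L$ is complete, the inclusion $L\to\mathbb R^T$ is continuous, and the finitely supported rational vectors are dense in $L$. Testing on unit vectors shows that $\|\cdot\|_z$ is not dominated by finitely many of the other seminorms. Hence $L$ is not metrizable.

The proof of the next lemma is a standard trick of Gerlits and Nagy \cite{GN}.

\begin{lem}\label{l:selL}
Let $X_i\subseteq L$, $i\in\omega$, be countable sets with $0\in\overline{X_i}$. There are $x_i\in X_i$ such that, for every $z\in Z$, we have $\|x_i\|_z<2^{-i}$ for all but finitely many $i$.
\end{lem}

\begin{proof}
Fix distinct points $z_n\in Z$. The sets
$$U(x_0,\dots,x_n)=\{z\in Z\setminus\{z_n\}:\|x_i\|_z<2^{-i}\text{ for }i\le n\},\qquad n\in\omega,\ x_i\in X_i,$$
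form a countable Borel $\omega$-cover of $Z$. Let $\{U(x^k_0,\dots,x^k_{n_k}):k\in\omega\}$ be a $\gamma$-cover contained in it, enumerated without repetitions. Each $z_n$ is omitted only finitely often, so $n_k\to\infty$, and we may assume that $(n_k)$ is strictly increasing. Put $x_i=x_i^k$, where $k$ is least with $i\le n_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lcs}]
We show that $L$ is \CDH, by combining the usual inductive convergence argument in $\mathbb R^T$ with Lemma \ref{l:selL}. Fix a complete invariant metric on $\mathbb R^T$.

Let $K\subseteq T$ be finite and put $|x|_K=\max_{t\in K}|x(t)|$. Suppose that $\beta:\mathbb R^T\to[0,1]$ is $\lambda$-Lipschitz with respect to $|\cdot|_K$, and that $\varepsilon\in L$ satisfies $\lambda|\varepsilon|_K\le1/2$. We then call $\tau(x)=x+\beta(x)\varepsilon$ an \emph{elementary} map. For each $y$, the equation $r=\beta(y-r\varepsilon)$ has a unique solution $r(y)\in[0,1]$, and $r(\cdot)$ is $2\lambda$-Lipschitz with respect to $|\cdot|_K$. Thus $\tau$ is a bijection, with $\tau^{-1}(y)=y-r(y)\varepsilon$. Both $\tau$ and $\tau^{-1}$ are uniformly continuous on $\mathbb R^T$ and restrict to autohomeomorphisms of $L$. For fixed $\beta$, both tend uniformly to the identity as $\varepsilon\to0$.

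Let $D,E\subseteq L$ be countable dense sets, each enumerated in type $\omega$. We define compositions $h_k$ of elementary maps, and finite sets $F_k\subseteq D$ with $h_k[F_k]\subseteq E$. Start with $h_0=\mathrm{id}$ and $F_0=\emptyset$. At an even step $k$, let $p=h_k(d)$, where $d$ is the first point of $D\setminus F_k$. At an odd step, let $p$ be the first point of $E\setminus h_k[F_k]$. In both cases $p\notin h_k[F_k]$. By some fixed rule, choose a function $\beta_k$ as above which vanishes on $h_k[F_k]$ and equals $1$ near $p$.

Call $\varepsilon$ \emph{admissible} if it belongs to $E-p$ (for even $k$) or to $p-h_k[D]$ (for odd $k$), and satisfies the following conditions:
\begin{enumerate}[(i)]
\item $\tau(x)=x+\beta_k(x)\varepsilon$ is elementary, and $\beta_k(p-\varepsilon)=1$;
\item the uniform distances from $\tau h_k$ to $h_k$, and from $h_k^{-1}\tau^{-1}$ to $h_k^{-1}$, are at most $2^{-k}$.
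\end{enumerate}
These conditions hold for all $\varepsilon$ near $0$. So the admissible vectors form a countable set with $0$ in its closure in $L$. Given an admissible $\varepsilon_k$, put $h_{k+1}=\tau h_k$. Obtain $F_{k+1}$ by adding to $F_k$ the point $d$ if $k$ is even, and the point $h_k^{-1}(p-\varepsilon_k)$ if $k$ is odd. The map $h_{k+1}$ agrees with $h_k$ on $F_k$, and it sends the new point to $p+\varepsilon_k$ or to $p$, respectively. Consequently, any infinite sequence of admissible choices gives a homeomorphism $h=\lim h_k$ of $\mathbb R^T$ with $h[D]=E$.

There are only countably many finite sequences of admissible choices. List them without repetitions as $s_0,s_1,\dots$, and let $X_i$ be the set of vectors admissible after $s_i$. Take $x_i\in X_i$ from Lemma \ref{l:selL}, and always answer $s_i$ with $x_i$. The resulting sequence $(\varepsilon_k)$ satisfies $\sum_k\|\varepsilon_k\|_z<\infty$ for every $z\in Z$. Since $L$ is complete,
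$$u(x)=\sum_k\beta_k(h_k(x))\,\varepsilon_k$$
defines a continuous map $u:\mathbb R^T\to L$. We have $h(x)=x+u(x)$ and $h^{-1}(y)=y-u(h^{-1}(y))$. Therefore $h$ and $h^{-1}$ both map $L$ continuously into $L$.
\end{proof}

\section{\CDH\ of Boolean groups}\label{s:boolean}

We regard $[Y]^{<\omega}$ as a Boolean group under symmetric difference, written $+$. For a free filter $\mathcal F$ on $\omega$, let $Q_{\mathcal F}$ be the group $\Fin$ in which the subgroups $[A]^{<\omega}$, $A\in\mathcal F$, form a base at zero. The filter $\mathcal F$ is \emph{FUF} if $Q_{\mathcal F}$ is Fr\'echet. Uncountably generated FUF filters exist if $\mathfrak p>\omega_1$ or $\mathfrak b=\omega_1$; see \cite{Ny} and \cite{GS}.

\begin{thm}\label{t:fuf}
If there is an uncountably generated FUF filter, then there is a non-metrizable Fr\'echet Boolean group which is \CDH.
\end{thm}

In particular, statement (b) of Corollary \ref{c:indep} implies that all FUF filters are countably generated. The proof rests on a construction of homeomorphisms which will be used again in the next section. In what follows, $G$ is a Boolean topological group with a base at zero consisting of subgroups.

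\begin{definition}
A \emph{chart} of $G$ is a subgroup $H$ together with a homomorphism $c:G\to\Fin$ such that $c$ maps $H$ bijectively onto $\Fin$, and the subgroups $G_n=\{x:c(x)\cap n=\emptyset\}$ are open.
\end{definition}

Given a chart, we identify $H$ with $\Fin$ by means of $c$, so that $c$ becomes a retraction of $G$ onto $H$. A bijection $\varphi$ of $H$ extends to the bijection
$$\widehat\varphi(x)=x+c(x)+\varphi(c(x))$$
of $G$, whose inverse is the corresponding extension of $\varphi^{-1}$. For $m\in\omega$ and a subgroup $V$ of $G$ put
\begin{align*}
\Delta_\varphi(m)&=\{\theta(a\cup\{m\})+\theta(a)+\{m\}:\ a\subseteq m,\ \theta\in\{\varphi,\varphi^{-1}\}\},\\
V^\varphi&=\{x\in G:\ \Delta_\varphi(m)\subseteq V\text{ for all }m\in c(x)\}.
\end{align*}
Each $\Delta_\varphi(m)$ is finite, and $V^\varphi$ is a subgroup which depends monotonically on $V$.

\begin{lem}\label{l:cont}
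If $V^\varphi$ is open for every open subgroup $V$, then $\widehat\varphi$ is a homeomorphism.
\end{lem}

\begin{proof}
Fix $x\in G$ and an open subgroup $V$. Put $a=c(x)$, and take $n$ with $a\subseteq n$. Let $w\in V\cap V^\varphi\cap G_n$. Adding the elements of $c(w)$ to $a$ in increasing order, we see that $\varphi(a\cup c(w))+\varphi(a)+c(w)$ is a sum of elements of the sets $\Delta_\varphi(m)$, $m\in c(w)$. So it belongs to $V$, and hence $\widehat\varphi(x+w)+\widehat\varphi(x)\in V$. The same argument applies to $\varphi^{-1}$.
\end{proof}

Now fix a chart and sets $D,E\subseteq H$ such that
\begin{equation}\label{e:four}
D,\quad E,\quad H\setminus D,\quad H\setminus E\quad\text{are dense in }G.
\end{equation}
Enumerate $H$ in type $\omega$. An \emph{$n$-map} is a bijection of $H$ of the form $\psi(a)=\pi(a\cap n)\cup(a\setminus n)$, where $\pi$ permutes the power set $\mathcal P(n)$. It is an $n'$-map for all $n'\ge n$, its inverse is an $n$-map, and
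\begin{equation}\label{e:nmap}
\psi(a+b)=\psi(a)+b\qquad\text{whenever }b\in H\cap G_n.
\end{equation}

We define certain finite sequences $s$ in $H$, called \emph{runs}. Each run comes with a number $n_s$, an $n_s$-map $\psi_s$ and a set $F_s\subseteq\mathcal P(n_s)$ such that, for $a\in F_s$, we have $a\in D$ if and only if $\psi_s(a)\in E$. The empty sequence is a run, with $n_\emptyset=0$, $\psi_\emptyset=\mathrm{id}$ and $F_\emptyset=\emptyset$.

Let $s$ be a run. If $|s|$ is even, let $a$ be the first element of $H\setminus F_s$. If $|s|$ is odd, let $b$ be the first element of $H\setminus\psi_s[F_s]$, and let $a=\psi_s^{-1}(b)$. Take the least $n\ge n_s$ with $a\subseteq n$. Let $X_s$ be the set of all $\varepsilon\in H\cap G_n$ such that
$$
\begin{cases}
a\in D\iff\psi_s(a)+\varepsilon\in E,&\text{if $|s|$ is even},\\
a+\varepsilon\in D\iff b\in E,&\text{if $|s|$ is odd}.
\end{cases}
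$$
By \eqref{e:four}, the set $X_s$ meets every neighborhood of zero. For $\varepsilon\in X_s$ we declare $t=s^\frown\varepsilon$ to be a run, and we put
$$\psi_t(x)=\begin{cases}\psi_s(x)+\varepsilon,&\text{if }x\cap n=a,\\ \psi_s(x),&\text{otherwise.}\end{cases}$$
Let $n_t\ge n$ be least with $\varepsilon\subseteq n_t$. Let $F_t=F_s\cup\{a\}$ in the even case, and $F_t=F_s\cup\{a+\varepsilon\}$ in the odd case. By \eqref{e:nmap}, $\psi_t$ is $\psi_s$ preceded by the translation by $\varepsilon$ of the set $\{x:x\cap n=a\}$, so it is an $n_t$-map. It agrees with $\psi_s$ on $F_s$, because the members of $F_s$ are subsets of $n$ different from $a$. Finally, $\psi_t(a)=\psi_s(a)+\varepsilon$ and $\psi_t(a+\varepsilon)=\psi_s(a)$. Hence $t$ has the required properties.

An \emph{infinite run} is a sequence $\sigma$ all of whose finite initial segments are runs. For such $\sigma$, the union of the maps $\psi_{\sigma|k}|F_{\sigma|k}$ is a bijection $\varphi_\sigma$ of $H$ with $\varphi_\sigma[D]=E$. We say that a run $t$ \emph{settles} $m$ if $\mathcal P(m+1)\subseteq F_t\cap\psi_t[F_t]$. Every $m$ is settled by all sufficiently long initial segments of an infinite run.

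\begin{lem}\label{l:span}
Let $s\subseteq t$ be finite initial segments of an infinite run $\sigma$. If $m\ge n_s$ and $t$ settles $m$, then $\Delta_{\varphi_\sigma}(m)$ lies in the subgroup $M$ generated by $\{t(j):|s|\le j<|t|\}$.
\end{lem}

\begin{proof}
We have $M\subseteq H\cap G_{n_s}$, and $\psi_t(x)+\psi_s(x)\in M$ for all $x\in H$. By \eqref{e:nmap}, also $\psi_t^{-1}(y)+\psi_s^{-1}(y)\in M$ for all $y\in H$. On $\mathcal P(m+1)$ the maps $\varphi_\sigma^{\pm1}$ coincide with $\psi_t^{\pm1}$, so they coincide with $\psi_s^{\pm1}$ modulo $M$. It remains to note that $\Delta_{\psi_s}(m)=\{0\}$, by \eqref{e:nmap}.
\end{proof}

Next we need an uncountable metrizable group with many charts. As in \cite{HHM}, we use a $\lambda$-set. Fix a set $\Lambda\subseteq2^\omega$ of size $\omega_1$ all of whose countable subsets are relatively $G_\delta$; such sets exist in ZFC (see \cite[Section 2]{HHM}). For $Z\subseteq\Lambda$ put
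$$B(Z)=[2^{<\omega}\cup Z]^{<\omega},$$
and let $B=B(\Lambda)$ and $B_0=B(\emptyset)$. For $t\in2^{<\omega}$, let $\chi_t(x)$ be the parity of the number of $y\in x$ which extend or equal $t$. We give $B$ the coarsest topology making all the homomorphisms $\chi_t$ continuous. The map $\chi_t+\chi_{t^\frown0}+\chi_{t^\frown1}$ tests whether $t\in x$, so the $\chi_t$ separate points and $B$ is metrizable. Since $\{z|n\}\to\{z\}$ for $z\in\Lambda$, the countable subgroup $B_0$ is dense.

\begin{lem}\label{l:chart}
For every countably infinite $Z\subseteq\Lambda$, the group $B$ has a chart with $H=B(Z)$.
\end{lem}

\begin{proof}
Enumerate $Z$ without repetitions as $\{z_i:i\in\omega\}$. Choose a decreasing sequence of open sets $O_i\subseteq2^\omega$ with $\Lambda\cap\bigcap_iO_i=Z$. Take $t_i\subseteq z_i$ of length at least $i$ such that all branches through $t_i$ lie in $O_i\setminus\{z_j:j<i\}$. Each $y\in2^{<\omega}\cup\Lambda$ extends only finitely many $t_i$. Hence
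$$c(x)=(x\cap2^{<\omega})\cup\{z_i:\chi_{t_i}(x)=1\}$$
defines a homomorphism $c:B\to B(Z)$, each coordinate of which is continuous. We have $c(\{z_j\})\in\{z_j\}+[\{z_i:i<j\}]^{<\omega}$, and $c(\{t\})\in\{t\}+[Z]^{<\omega}$ for $t\in2^{<\omega}$. So $c$ is bijective on $B(Z)$. Now identify $2^{<\omega}\cup Z$ with $\omega$.
\end{proof}

The last lemma is known (cf.\ \cite{GS}); it is proved like Lemma \ref{l:selL}.

\begin{lem}\label{l:selQ}
Let $\mathcal F$ be FUF, and let $X_i\subseteq Q_{\mathcal F}\times B$, $i\in\omega$, have zero in their closures. Then there are $x_i\in X_i$ with $x_i\to0$.
\end{lem}

\begin{proof}
Let $(U_i)$ be a decreasing base at zero in $B$. Let $Y_i$ be the projection of $X_i\cap(Q_{\mathcal F}\times U_i)$ to $Q_{\mathcal F}$. Zero is in the closure of each $Y_i$, and it suffices to find $y_i\in Y_i$ with $y_i\to0$.

As $Q_{\mathcal F}$ is Fr\'echet, there are distinct $m_n\in\omega$ with $\{m_n\}\to0$. The family of all sets $\{m_n\}\cup y_0\cup\dots\cup y_n$, where $n\in\omega$ and $y_i\in Y_i$, has zero in its closure. So it contains a sequence $\{m_{n_k}\}\cup y^k_0\cup\dots\cup y^k_{n_k}$, $k\in\omega$, converging to zero. Since $\mathcal F$ is free, $n_k\to\infty$, and we may assume that $(n_k)$ is strictly increasing. Put $y_i=y_i^k$, where $k$ is least with $i\le n_k$.
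\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fuf}]
Let $\mathcal F$ be an uncountably generated FUF filter, and put $G=Q_{\mathcal F}\times B$. This group is not metrizable. It has a countable network, hence countable tightness, so it is Fr\'echet by Lemma \ref{l:selQ}.

Let $D,E\subseteq G$ be countable and dense. Choose countably infinite sets $Z'\subsetneq Z\subseteq\Lambda$ with $D\cup E\subseteq Q_{\mathcal F}\times B(Z')$. The identity map of $Q_{\mathcal F}$ and Lemma \ref{l:chart} together give a chart of $G$ with $H=Q_{\mathcal F}\times B(Z)$. The set $H\setminus(D\cup E)$ contains a coset of the dense subgroup $Q_{\mathcal F}\times B_0$, so \eqref{e:four} holds.

There are countably many runs. By Lemma \ref{l:selQ}, we can pick $\varepsilon_s\in X_s$ so that every neighborhood of zero contains all but finitely many $\varepsilon_s$. The infinite run defined by $\sigma(k)=\varepsilon_{\sigma|k}$ converges to zero. Put $\varphi=\varphi_\sigma$. Given an open subgroup $V$, take $k$ with $\sigma(j)\in V$ for all $j\ge k$. By Lemma \ref{l:span}, $V^\varphi$ contains $G_{n}$ for $n=n_{\sigma|k}$. So, by Lemma \ref{l:cont}, $\widehat\varphi$ is a homeomorphism of $G$, and it carries $D$ onto $E$.
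\end{proof}

\section{A \CDH\ group without convergent sequences}

\begin{thm}\label{t:noseq}
Assume $\covM=\mathfrak c>\omega_1$. Then there is a nondiscrete \CDH\ Boolean group of cardinality $\omega_1$ without nontrivial convergent sequences.
\end{thm}

Such a group is clearly not metrizable. The model of \IIA\ in \cite{HS} is obtained by a finite support ccc iteration of length $\omega_2$ over a model of CH, and so it satisfies $\covM=\mathfrak c=\omega_2$. Thus we have

\begin{cor}
It is consistent that non-metrizable \CDH\ topological groups exist, while none of them contains a nontrivial convergent sequence.
\end{cor}

We shall refine the topology of the group $B$ from Section \ref{s:boolean}. A filter $\cV$ in the lattice of subgroups of $B$ is a base at zero of a group topology, which we also denote by $\cV$. We consider sets $\Phi$ of bijections, each $\theta\in\Phi$ acting on the subgroup $H_\theta$ of a specified chart $(H_\theta,c_\theta)$ of $B$. Call the pair $(\cV,\Phi)$ \emph{good} if
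\begin{enumerate}[(G1)]
\item $\cV$ refines the original topology of $B$;
\item $V^\theta\in\cV$ for all $V\in\cV$ and $\theta\in\Phi$;
\item $B_0$ is $\cV$-dense, that is, $B_0+V=B$ for all $V\in\cV$.
\end{enumerate}
By (G1), charts of $B$ remain charts for $\cV$. The \emph{size} of the pair is the least infinite cardinal bounding both $|\Phi|$ and the cardinality of some base of $\cV$.

We use the fact that, in a countable poset, fewer than $\covM$ dense sets can be met by a single filter (see \cite{Bl}).

\begin{lem}\label{l:step}
Let $(\cV,\Phi)$ be a good pair of size $\kappa$, where $\kappa+\omega_1<\covM$. Let $(H,c)$ be a chart of $B$, let $D,E\subseteq H$ satisfy \eqref{e:four} with respect to $\cV$, and let $S\subseteq H$ be infinite. Then there are a bijection $\varphi$ of $H$ with $\varphi[D]=E$, and a good pair $(\cV',\Phi\cup\{\varphi\})$ of size at most $\kappa$, such that $\cV\subseteq\cV'$ and $S\setminus W$ is infinite for some $W\in\cV'$.
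\end{lem}

\begin{proof}
Form the runs for $D$ and $E$, and write $G_n$ for the subgroups given by the chart $(H,c)$. Let $\mathbb P$ be the countable poset of pairs $(s,p)$, where $s$ is a run and $p\in2^{<\omega}$, ordered by coordinatewise extension.

Given an infinite run $\sigma$ and a set $A\subseteq\omega$, put $\varphi=\varphi_\sigma$ and $W_A=\{x\in B:c(x)\subseteq A\}$. For $V\in\cV$ and a finite $\Psi\subseteq\Phi$ define subgroups $U_d=U_d(V,\Psi)$ by
$$U_0=V\cap W_A,\qquad U_{d+1}=U_d\cap U_d^{\varphi}\cap\bigcap_{\theta\in\Psi}U_d^{\theta}.$$
They decrease when $V$ decreases and when $\Psi$ or $d$ increases. Hence they form a base of a filter $\cV'\supseteq\cV$ containing $W_A$. The pair $(\cV',\Phi\cup\{\varphi\})$ has size at most $\kappa$ and satisfies (G1) and (G2). We have to choose $\sigma$ and $A$ so that (G3) holds and $S\setminus W_A$ is infinite.

We say that $(s,p)$ \emph{forces} a statement if the statement holds whenever $\sigma$ extends $s$ and the characteristic function of $A$ extends $p$.

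\smallskip
\noindent\textit{Claim.} Fix $V$, $\Psi$ and $(s,p)\in\mathbb P$. For each $d$ there is $W\in\cV$ with the following property. If $F\subseteq W$ is finite, and $t$ is a run extending $s$ whose new terms all lie in $W$, then some extension of $(t,p)$ forces $F\subseteq U_d$.
\smallskip

For $d=0$ take $W=V\cap G_{|p|}$, and extend $p$ by sufficiently many ones.

Suppose that $W$ works for $d$. We show that
$$W'=W\cap G_{n_s}\cap\bigcap_{\theta\in\Psi}W^\theta,$$
which belongs to $\cV$ by (G2), works for $d+1$. Let $F$ and $t$ be given for $W'$. Since $X_r$ meets $W$ for every run $r$, we can extend $t$ by terms from $W$ to a run $t'$ which settles every $m\in\bigcup_{x\in F}c(x)$. Let $F'$ be the union of the following finite sets:
\begin{itemize}
\item $F$ itself;
\item $\{t'(j):|s|\le j<|t'|\}$;
\item the sets $\Delta_\theta(m)$, for $\theta\in\Psi$, $x\in F$ and $m\in c_\theta(x)$.
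\end{itemize}
Then $F'\subseteq W$, so some extension $q$ of $(t',p)$ forces $F'\subseteq U_d$. By the first and third items, $q$ forces $F\subseteq U_d$ and $F\subseteq U_d^\theta$ for all $\theta\in\Psi$. If $x\in F$ and $m\in c(x)$, then $m\ge n_s$ and $t'$ settles $m$. By Lemma \ref{l:span} and the second item, $q$ forces $\Delta_\varphi(m)\subseteq U_d$. Hence $q$ forces $F\subseteq U_d^\varphi$ as well. The Claim is proved.

Now fix $x\in B$ and $V,\Psi,d$. Given $(s,p)$, take $W$ from the Claim, and use (G3) to find $y\in B_0$ with $x+y\in W$. Applying the Claim with $F=\{x+y\}$ and $t=s$, we see that the conditions forcing $x\in B_0+U_d(V,\Psi)$ are dense in $\mathbb P$.

The numbers $\max c(x)$, for nonzero $x\in S$, are unbounded. So, for each $k$, the conditions $(s,p)$ such that $|s|\ge k$ and $p(m)=0$ for some such number $m\ge k$ are also dense.

Letting $V$ range over a base of $\cV$, we have listed at most $\kappa+\omega_1$ dense sets. A filter meeting all of them gives the required $\sigma$ and $A$.
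\end{proof}

\begin{proof}[Proof of Theorem \ref{t:noseq}]
List the countably infinite subsets of $B$ as $\{S_\xi:\xi<\mathfrak c\}$. We build an increasing chain of good pairs $(\cV_\xi,\Phi_\xi)$, $\xi<\mathfrak c$, of size at most $|\xi|+\omega$. Start with the original topology of $B$ and $\Phi_0=\emptyset$, and take unions at limit stages.

At stage $\xi$, choose countably infinite sets $Z'\subsetneq Z\subseteq\Lambda$ with $S_\xi\subseteq B(Z')$, and take a chart with $H=B(Z)$ from Lemma \ref{l:chart}. Put $E=B_0$. Put $D=S_\xi$ if $S_\xi$ is $\cV_\xi$-dense, and $D=B_0$ otherwise. The set $H\setminus(D\cup E)$ contains a coset of $B_0$, so \eqref{e:four} holds for $\cV_\xi$. Lemma \ref{l:step}, applied with $S=S_\xi$, gives $\varphi_\xi$ and the next pair.

Equip $B$ with the topology $\cV=\bigcup_\xi\cV_\xi$. The proper countable subgroup $B_0$ is dense, so $(B,\cV)$ is separable and nondiscrete. No $S_\xi$ converges to zero, so there are no nontrivial convergent sequences. By (G2) and Lemma \ref{l:cont}, every $\widehat{\varphi_\xi}$ is a homeomorphism of $(B,\cV)$. A countable dense subset of $(B,\cV)$ is some $S_\xi$, and it is dense in the coarser topology $\cV_\xi$. Hence $\widehat{\varphi_\xi}$ carries it onto $B_0$. Thus $(B,\cV)$ is \CDH.
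\end{proof}

By Theorems \ref{t:fuf} and \ref{t:noseq}, a model in which all \CDH\ topological groups are metrizable must satisfy $\covM<\mathfrak c$ and contain no uncountably generated FUF filter. We leave the following open.

\begin{question}
Is it consistent that every \CDH\ topological group is metrizable?
\end{question}

\end{document}
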